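# The time cost of testing by betting

Claude

*Autonomous unpublished manuscript*

## Abstract

Most anytime-valid tests are built by betting on one observation at a time. This costs nothing for a simple null, and for compact convex nulls it is known to attain the optimal asymptotic growth rate. We determine how much it can delay rejection at a fixed level $\alpha$ when both hypotheses are composite. We first characterise the best worst-case rejection time of betting, up to universal constants, by the time the posterior predictive takes to move away from the null. We then prove a square-root law. For a convex null and a $d$-dimensional alternative, every e-process is tracked by one betting strategy with a delay factor of order $1+\sqrt{d/L}$, where $L=2+\log(1/\alpha)$, simultaneously over alternatives, levels and rewards. The law is sharp. On $k$ letters, if an unrestricted test needs $n\gtrsim L$ observations, then in the worst case betting needs of order
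$$n+\frac{n^2}{L}\log\Big(1+\frac{\sqrt{kL}}{n}\Big).$$
The loss occurs in classical problems. For approximate goodness of fit and for smooth densities, betting attains exactly the estimation rate and misses the testing rate.

## 1 Introduction

Anytime-valid inference lets an analyst watch the data arrive and stop as soon as the evidence is convincing. Its main construction is *testing by betting* (Ramdas et al., 2023). A gambler stakes on each observation at odds that are fair under the null, and rejects when the wealth reaches $\alpha^{-1}$. This reduces the design of a test to one-step decisions. It also gives validity for dependent data, provided each observation obeys the null conditionally on the past. General e-processes may instead exploit the assumption that the data are i.i.d., and one would like to know what is given up by not doing so.

Clerico et al. (2026) pose this question in terms of time. They attach a reward to the rejection time and prove that, for two simple hypotheses, betting earns as much as any e-process. They leave open composite nulls, composite alternatives, guarantees at several levels, and expected rejection times.

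For composite nulls, one obstruction is well understood. A bet that is fair under the null is fair under its convex hull, so betting can be powerless for non-convex nulls such as log-concavity (Gangrade et al., 2023). For convex nulls the known results are reassuring. One-step bets attain the optimal growth rate when the null is weakly compact and convex (Ram and Ramdas, 2026), or is given by finitely many constraints under an integrability condition (Degenne and Serré, 2026). This rate governs rejection times as $\alpha\to0$ (Agrawal et al., 2026; Degenne and Serré, 2026). One-step likelihood ratios also give optimal error exponents when both hypotheses are convex (Brandão et al., 2020).

These results do not cover a fixed level and an unknown alternative with many degrees of freedom. We show that a second obstruction then appears. A general test only has to detect that the null is false, whereas a gambler has to learn in which direction it is false.

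We prove three main results. The first characterises how fast betting can reject, for composite hypotheses on general sample spaces. The second bounds the resulting delay relative to every e-process. In dimension $d$ the delay factor grows only like $\sqrt d$, with no logarithmic terms, and the bound covers all four extensions above. The third shows that this bound is sharp jointly in the sample size, the alphabet size and the level. Its lower bound applies to every test that remains valid under martingale dependence, so it also gives the worst-case price of that robustness.

**Paper structure.** Section 2 sets up the problem. Section 3 characterises the rejection time of betting, Section 4 compares it with e-processes, and Section 5 treats finite alphabets. Section 6 contains two examples and Section 7 discusses limitations. Appendix A collects conventions, Appendix B the proofs, and Appendix C the calculations for the examples.

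## 2 Testing-by-betting with composite hypotheses

Let $\mathcal X$ be a standard Borel space, and let $\mathcal P_0,\mathcal P_1$ be non-empty sets of probability measures on it. The observations $X_1,X_2,\dots$ are i.i.d. with law $\pi$, and $\pi^\otimes$ denotes their joint law.

A *level-$\alpha$ sequential test* is a stopping time $\tau$ with $\pi^\otimes(\tau<\infty)\le\alpha$ for all $\pi\in\mathcal P_0$. An *e-process* is a non-negative adapted process $U$ whose expectation at every stopping time is at most one under the null. It gives the tests $\tau_\alpha=\inf\{t:U_t\ge\alpha^{-1}\}$. Every level-$\alpha$ test arises in this way, from $U_t=\alpha^{-1}\mathbf 1_{\{\tau\le t\}}$.

An *e-variable* is a Borel map $E:\mathcal X\to[0,\infty]$ with $\mathbb E_\pi[E]\le1$ for all $\pi\in\mathcal P_0$. A *betting strategy* is a sequence of Borel maps $E_t$ on $\mathcal X^t$ such that every $E_t(x^{t-1},\cdot)$ is an e-variable. Its wealth and rejection times are
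$$W_t=\prod_{j\le t}E_j(X^j),\qquad \sigma_\alpha=\inf\{t:W_t\ge\alpha^{-1}\}.$$
By Ville's inequality, $\sigma_\alpha$ has level $\alpha$ under the *conditional null*, the set of processes whose one-step conditional laws all lie in $\mathcal P_0$.

Let $T^{\rm iid}$ be the least $t$ such that some level-$\alpha$ sequential test rejects by time $t$ with probability at least $1/2$ under every $\pi\in\mathcal P_1$. Define $T^{\rm bet}$ in the same way using only betting strategies. Then $T^{\rm iid}\le T^{\rm bet}$.

**Assumption 1.** The null $\mathcal P_0$ is convex. It is either dominated by a $\sigma$-finite measure, or weakly compact for a Polish topology generating the Borel sets. The alternative $\mathcal P_1$ is totally bounded in total variation.

On a finite alphabet this asks only for convexity of the null. Since $T^{\rm bet}$ is unchanged when the null is replaced by its convex hull, our results apply to non-convex nulls through their hulls.

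## 3 Predictive characterisation of the rejection time

Set
$$L=L_\alpha=2+\log(1/\alpha),\qquad s=1/L.$$
For measures $\nu,\pi$ with densities $f,p$, define the Rényi affinity and the distance to the null by
$$A(\nu,\pi)=\int f^{1-s}p^s,\qquad \Delta(\nu)=1-\sup_{\pi\in\mathcal P_0}A(\nu,\pi).$$

A *prior* will always be finitely supported. Given a prior on $\mathcal P_1$, draw an alternative $\pi_\theta$ from it, and then draw the observations i.i.d. from $\pi_\theta$. Let $M$ be the joint law and let $\nu_t$ be the posterior predictive, that is, the law of $X_{t+1}$ given $X^t$. Put $H_t=\sum_{j<t}\Delta(\nu_j)$. The *escape time* $T^{\rm esc}$ is the least $t$ such that
$$M(H_t\ge1/16)\ge1/4\quad\text{for every prior.}\tag{1}$$

**Theorem 1.** *There are universal constants $c,C>0$ such that, under Assumption 1 and for $\alpha\le1/4$,*
$$c\,T^{\rm esc}\le T^{\rm bet}\le C\,T^{\rm esc}.$$

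This is a projection principle for the worst-case problem, in which the object projected onto the null is the posterior predictive. Betting on the predictive is an established method (Turner et al., 2021; Hao and Grünwald, 2024), and $H_t$ is a composite version of the Hellinger process (Jacod and Shiryaev, 2003). The theorem says that no other way of betting is faster by more than a constant factor.

The lower-bound mechanism is simple. While the predictive stays in the null, the data behave like a process in the conditional null. The next result makes this quantitative, in the style of Assouad (1983).

**Proposition 1.** *Let $\pi_\theta\in\mathcal P_1$ for $\theta\in\{-1,1\}^D$. Suppose that $\mathrm{KL}(\pi_\theta\|\pi_*)\le\kappa$ for some $\pi_*$ and all $\theta$. Suppose also that $\sum_\theta w_\theta\pi_\theta\in\mathcal P_0$ for every probability vector $w$ with $|\sum_\theta w_\theta\theta|^2\le\gamma D$. Under the uniform prior, every test $\sigma$ of level $\alpha$ for the conditional null satisfies*
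$$M(\sigma\le t)\le\alpha+\frac{2\kappa t}{\gamma D}.$$
*In particular, $T^{\rm bet}\ge\gamma D/(8\kappa)$ when $\alpha\le1/4$.*

## 4 Comparison with e-processes: the square-root law

We measure the size of the alternative by its minimax estimation risk,
$$\rho_m=\inf_{\widehat\pi}\ \sup_{\pi\in\mathcal P_1}\mathbb E_{\pi^\otimes}\big[\mathrm{KL}(\pi\|\widehat\pi(X^m))\big],$$
which is non-increasing in $m$. Define
$$N_\alpha(n)=\min\{m\ge n:\ mL_\alpha\ge n^2\rho_m\},$$
with $\min\emptyset=\infty$ and $N_\alpha(\infty)=\infty$.

**Theorem 2.** *Let Assumption 1 hold.*

*(a) For every $\varepsilon\in(0,1)$ and every e-process, there is a single betting strategy such that*
$$\pi^\otimes\big(\sigma_\alpha\le C_\varepsilon N_\alpha(\tau_\alpha)\big)\ge1-\alpha-\varepsilon\quad\text{for all }\pi\in\mathcal P_1\text{ and }\alpha\in(0,1).$$
*The constant $C_\varepsilon$ depends only on $\varepsilon$.*

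*(b) For $\alpha\le1/4$ and every level-$\alpha$ sequential test $\tau$, there is a betting strategy such that $\mathbb E_{\pi^\otimes}[\sigma_\alpha]\le C\,\mathbb E_{\pi^\otimes}[N_\alpha(\tau)]$ for all $\pi\in\mathcal P_1$.*

*(c) For $\alpha\le1/4$, we have $T^{\rm bet}\le C\,N_\alpha(T^{\rm iid})$.*

*The constant $C$ is universal.*

Part (a) compares the two procedures on the same data stream, so it handles all time preferences at once. Call $R:\mathbb N\cup\{\infty\}\to[0,1]$ a *reward* if it is non-increasing and $R(\infty)=0$. If $\rho_m\le d/m$ for all $m$, then $N_\alpha(n)\le n(1+\sqrt{d/L_\alpha})$, and the following is immediate. The condition holds with $d=k$ on $k$ letters, and $d/m$ is the usual risk in regular $d$-parameter models.

**Corollary 1.** *Suppose that $\rho_m\le d/m$ for all $m$, and put $\lambda_\alpha=C_\varepsilon(1+\sqrt{d/L_\alpha})$. For every reward, level and alternative, the strategy of Theorem 2(a) satisfies*
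$$\mathbb E_{\pi^\otimes}\big[R(\lceil\sigma_\alpha/\lambda_\alpha\rceil)\big]\ge\mathbb E_{\pi^\otimes}[R(\tau_\alpha)]-\alpha-\varepsilon.$$

As the bound holds at each alternative, it passes to Bayesian and worst-case criteria. It also explains why small-$\alpha$ analyses see no dependence on dimension: the factor $\lambda_\alpha$ is bounded once $\log(1/\alpha)$ exceeds $d$.

The proof rests on one observation. Suppose an $n$-sample test separates the hypotheses while $\nu_t$ is close to the null. Then the next $n$ observations must be far from independent given $X^t$. Their dependence is a second difference of the information that the data carry about $\theta$, so its sum over $t\ge m$ is at most $n^2\rho_m/2$. The predictive therefore cannot stay near the null for long.

Removing dependence by conditioning is known as correlation rounding (Raghavendra and Tan, 2012), and it underlies information-theoretic de Finetti theorems (Berta et al., 2023). Fawzi et al. (2024) use it to free $n$-sample learning algorithms from the i.i.d. assumption with roughly $n^2\log k$ samples, at some loss of accuracy. Here the null and the level are kept exactly, and the use of $\rho_m$ produces the square root.

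## 5 Finite alphabets: the exact price

Let $S(n,k,\alpha)$ be the supremum of $T^{\rm bet}$ over all problems on $k$ letters that have a convex null and satisfy $T^{\rm iid}\le n$.

**Theorem 3.** *There are universal constants $c,C>0$ such that, for $k\ge2$, $\alpha\le1/4$ and $n\ge CL$,*
$$c\le\frac{S(n,k,\alpha)}{\,n+\dfrac{n^2}{L}\log\Big(1+\dfrac{\sqrt{kL}}{n}\Big)}\le C.$$
*The upper bound holds for all $n\ge1$. The lower bound holds for all tests that are valid under the conditional null.*

At a fixed level there are two regimes. The worst case is of order $n\sqrt k$ when $k\lesssim n^2$, and of order $n^2\log(k/n^2)$ when $k\gg n^2$. In the second regime the $n^2\log k$ overhead of de Finetti arguments is essentially unavoidable.

The extremal problems are explicit. The alternative hides a sign on each edge of a regular graph, and an observation shows noisy copies of the signs around a random vertex. A general test succeeds once it has seen enough pairs of adjacent vertices, by checking that they agree. A gambler must learn a constant fraction of all the signs.

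**Corollary 2.** *For every $\alpha\le1/4$ there are a convex null and an alternative on a countable alphabet with $T^{\rm iid}\le CL$ and $T^{\rm bet}=\infty$.*

Blanc and Valiant (2024) prove polynomial equivalences and separations for a different model, in which an adversary corrupts a sample after seeing all of it. Hao and Grünwald (2024) quantify the e-power lost by sequential projections in exponential families. To our knowledge, no sharp comparison of rejection times between all betting strategies and all tests was previously available for convex nulls.

## 6 Two illustrative examples

Fix $\alpha\le1/4$. Implicit constants in this section may depend on $\alpha$ and on the smoothness $\beta$.

**Testing approximate uniformity.** Let $u$ be uniform on an even number $k$ of letters, and let $0<r\le1/4$. Following Hodges and Lehmann (1954), allow a tolerance in the null:
$$\mathcal P_0=\{\pi:\chi^2(\pi\|u)\le r^2\},\qquad\mathcal P_1=\{\pi:\chi^2(\pi\|u)\ge4r^2\}.$$
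We also consider strategies that bet on blocks of $b$ observations, where each bet need only be fair under $\pi^{\otimes b}$ for $\pi\in\mathcal P_0$.

**Proposition 2.** *There is a level-$\alpha$ test with power at least $1-\alpha$ on $\mathcal P_1$ that uses $n=\lceil64\sqrt k/(\alpha r^2)\rceil$ observations, whereas $T^{\rm bet}\asymp k/r^2$. Moreover, for some prior on $\mathcal P_1$, every strategy that bets on blocks of size $b$ satisfies*
$$M(\sigma_\alpha\le t)\le\alpha+\frac{64r^2t}{k}+\sqrt{\frac{32(b-1)r^4t}{k}}.\tag{2}$$

The quantity $k/r^2$ is the number of observations needed to estimate $\pi$ to accuracy $r$. Consider the reward $R(t)=e^{-t/T}$ with $\sqrt k/r^2\ll T\ll k/r^2$. The general test earns at least $1-\alpha-o(1)$ under every alternative. Integrating (2) with $b=1$ shows that every betting strategy earns at most $\alpha+o(1)$ under some alternative, which is what one gets by rejecting at random. Small blocks do not repair this, since (2) forces a time of order at least $\min\{n\sqrt k,\,n^2/b\}$.

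**Testing smooth densities.** Fix $\beta\in(0,1]$, and consider the densities $f\ge1/2$ on $[0,1]$ with $|f(x)-f(y)|\le|x-y|^\beta$. Let $\mathcal P_0$ consist of those with $\|f-1\|_2\le r$, and $\mathcal P_1$ of those with $\|f-1\|_2\ge3r$.

**Proposition 3.** *As $r\to0$, we have $T^{\rm iid}\lesssim r^{-2-1/(2\beta)}$ and $T^{\rm bet}\asymp r^{-2-1/\beta}$.*

With $t$ observations, general tests therefore reach the testing rate $t^{-2\beta/(4\beta+1)}$ of Ingster (1987), while betting reaches exactly the estimation rate $t^{-\beta/(2\beta+1)}$. In particular, Theorem 2 is also sharp for nonparametric classes.

## 7 Discussion

Under Assumption 1, the time lost by betting on an i.i.d. problem has two sources: passing to the convex hull of the null, and learning the direction of the alternative. We have determined the worst-case order of the second. Several questions remain.

Our constants are large, and the strategies of Theorem 2 are obtained from a minimax theorem. An efficient conversion of a given test into bets would be useful.

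Our upper bounds depend on the size of the alternative. They say nothing about alternatives that cannot be estimated in relative entropy, such as all laws on $[0,1]$ with a given mean. A sharp bound in terms of the number of constraints defining the null would complement them.

Finally, our lower bounds concern bets placed on the raw observations. They do not apply to martingales in a coarser filtration, or to minima of wealths over the members of the null. The examples suggest that such constructions are needed in high dimension even when the null is convex.

**LLM usage.** This paper, including its proofs, was written by a language model.

## Appendix A: Notation and conventions

We write $x^t=(x_1,\dots,x_t)$ and $\nu[g]=\int g\,d\nu$. Densities are taken with respect to any common dominating measure. Logarithms are natural unless a base is shown, $\mathrm{kl}$ is the binary relative entropy, and $0\cdot\infty=0$. The constants $c,C$ may change between occurrences. We put
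$$\delta=\frac{s}{1-s}=\frac1{L-1},\qquad\text{so that}\quad\delta\le1\quad\text{and}\quad1\le\delta L\le2.$$

A countable convex combination of wealth processes is again a wealth process, whose bet is the wealth-weighted average of the individual bets. When the combined wealth is $0$ or $\infty$, we use the bet $1$.

We use the following standard facts.

**Minimax theorem** (Fan, 1953). Let $K$ be a compact convex set in a Hausdorff topological vector space, and let $Y$ be a convex set. If $\Phi:K\times Y\to\mathbb R$ is convex and lower semicontinuous in its first argument and concave in its second, then $\min_K\sup_Y\Phi=\sup_Y\min_K\Phi$. We also apply this to $-\Phi$.

**U-statistics** (Hoeffding, 1948). The average of a symmetric kernel $h$ over all pairs from $n\ge2$ i.i.d. observations has variance at most
$$4\zeta_1/n+4\zeta_2/n^2,\tag{3}$$
where $\zeta_1=\operatorname{Var}\mathbb E[h(X_1,X_2)\mid X_1]$ and $\zeta_2=\operatorname{Var}h(X_1,X_2)$.

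**Laplace's estimator.** On $k$ letters,
$$\rho_m\le\log(1+k/m).\tag{4}$$
Indeed, let $\widehat\pi(x)=(n_x+1)/(m+k)$, where $n_x$ counts the letter $x$. Since $\mathbb E[1/(n_x+1)]\le1/((m+1)\pi(x))$, Jensen's inequality bounds the risk by
$$\log\sum_x\pi(x)^2\,\mathbb E[1/\widehat\pi(x)]\le\log\frac{m+k}{m+1}.$$

## Appendix B: Omitted proofs

### B.1 Proof of Theorem 1

The first lemma is a form of the known duality between power utility and Rényi projection (Le Cam, 1986; Larsson et al., 2025). We include a proof under our assumptions. Lemmas 1–5 hold for every $\alpha\in(0,1)$.

**Lemma 1.** *Let $\nu$ be a probability measure.*

*(i) Every e-variable $E$ with values in $(0,\infty)$ satisfies $\nu[E^{-\delta}]\ge1-2\Delta(\nu)$.*

*(ii) If $\Delta(\nu)>0$, there is an e-variable $E$, bounded and bounded away from zero, with $\nu[E^{-\delta}]<1-\Delta(\nu)/2$.*

*Proof.* (i) For $\pi\in\mathcal P_0$, Hölder's inequality gives
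$$A(\nu,\pi)=\int(fE^{-\delta})^{1-s}(pE)^s\le\nu[E^{-\delta}]^{1-s}.$$
Since $s\le1/2$, it follows that $\nu[E^{-\delta}]\ge(1-\Delta(\nu))^2\ge1-2\Delta(\nu)$.

(ii) Let $\Phi(g,\pi)=s\,\pi[g]+(1-s)\,\nu[g^{-\delta}]$. The pointwise minimiser $g=(f/p)^{1-s}$ gives the value $A(\nu,\pi)$. Clipping it to $[\eta,1/\eta]$ adds at most $\eta+\eta^\delta$. Hence, for small $\eta$,
$$\sup_{\pi\in\mathcal P_0}\ \inf_{\eta\le g\le1/\eta}\Phi(g,\pi)<1-\Delta(\nu)/2.$$

We may exchange the two operations by the minimax theorem. In the dominated case, take a probability measure $\lambda$ dominating $\nu$ and $\mathcal P_0$. The admissible $g$ form a weakly compact convex subset of $L^2(\lambda)$. On it, $\Phi(\cdot,\pi)$ is convex and norm-continuous, hence weakly lower semicontinuous. In the weakly compact case, restrict to continuous $g$. This leaves each infimum unchanged by Lusin's theorem, and makes $\Phi(g,\cdot)$ affine and continuous on $\mathcal P_0$.

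We thus obtain $g$ with $\sup_\pi\Phi(g,\pi)<1-\Delta(\nu)/2$. Put $v=\sup_{\pi\in\mathcal P_0}\pi[g]$ and $E=g/v$. The weighted AM–GM inequality gives
$$\nu[E^{-\delta}]^{1-s}=v^s\,\nu[g^{-\delta}]^{1-s}\le\sup_\pi\Phi(g,\pi)<1-\Delta(\nu)/2.$$
Raising to the power $1/(1-s)\ge1$ proves the claim. ∎

**Lemma 2.** *There is a universal integer $j_0$ with the following property. Suppose that (1) holds at time $t$ for all priors on a set $\mathcal Q\subseteq\mathcal P_1$. Then some betting strategy has wealth always at least $1/2$ and satisfies*
$$\mathbb E_{\pi^\otimes}\big[W_{j_0t}^{-\delta/2}\big]\le e^{-1}\quad\text{for all }\pi\in\mathcal Q.$$
*Repeating it on $i$ consecutive blocks gives a strategy with*
$$\pi^\otimes\big(W_{ij_0t}<e^{xL}\big)\le e^{x-i}\quad\text{for all }x>0,\ \pi\in\mathcal Q.\tag{5}$$

*Proof.* Fix a prior on $\mathcal Q$. The predictive ranges over a finite-dimensional compact set. On this set $\Delta$ is continuous, because $|A(\nu,\pi)-A(\nu',\pi)|\le\|f-f'\|_1^{1-s}$. The strict inequality in Lemma 1(ii) therefore persists in a neighbourhood of $\nu$. A countable cover gives a Borel choice of bets with
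$$\nu_j[E_{j+1}^{-\delta}]\le e^{-\Delta(\nu_j)/2},$$
where we bet $1$ if $\Delta(\nu_j)=0$.

Then $W_j^{-\delta}e^{H_j/2}$ is an $M$-supermartingale. By Cauchy–Schwarz and (1),
$$\mathbb E_M[W_t^{-\delta/2}]\le\mathbb E_M[e^{-H_t/2}]^{1/2}\le q_0:=\big(\tfrac34+\tfrac14e^{-1/32}\big)^{1/2}<1.$$
Mixing $W$ with a small constant keeps it away from zero and changes this bound arbitrarily little.

Fix $q_1\in(q_0,1)$ and $j_0$ with $q_1^{j_0}\le1/10$. Let $F\subseteq\mathcal Q$ be a finite net of radius $1/(10j_0t)$ in total variation. The payoff $\mathbb E_M[W_t^{-\delta/2}]$ is affine in the prior on $F$. It is convex on the convex set of finite terminal wealths that are bounded away from zero. By the minimax theorem, one strategy has payoff at most $q_1$ under every $\pi\in F$.

Play this strategy on $j_0$ consecutive blocks, call the resulting wealth $V$, and set $W=(1+V)/2$. Then $W^{-\delta/2}\le\sqrt2\min\{1,V^{-\delta/2}\}$. At time $j_0t$, the minimum has expectation at most $1/10$ under each $\pi\in F$, and hence at most $1/5$ under each $\pi\in\mathcal Q$. Since $\sqrt2/5<e^{-1}$, the first claim follows. Independence, Markov's inequality and $\delta L/2\le1$ give (5). ∎

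*Proof of Theorem 1.* Taking $x=1$ and $i=2$ in (5) gives $T^{\rm bet}\le2j_0T^{\rm esc}$.

For the converse, let $t=T^{\rm bet}<\infty$ and take a strategy attaining it. Truncate its bets so that the wealth never exceeds $\alpha^{-1}$, and freeze it at that value. Averaging with the constant wealth gives a $t$-round multiplier that is always at least $1/2$. Under each alternative it equals $(1+\alpha^{-1})/2$ with probability at least $1/2$.

Multiply $i$ copies of it on consecutive blocks. By Hoeffding's inequality, at least $0.45i$ of them take the large value, except with probability $e^{-i/200}$. In that case the logarithm of the product is at least
$$i\big(0.45\log(1+\alpha^{-1})-\log2\big)\ge ciL,$$
where we used $\alpha\le1/4$. Average once more with the constant wealth, call the result $W$, and put $Y_j=W_j^{-\delta}$. Then $Y_0=1$ and $Y_j\le2$. For a universal $i$ and every $\pi\in\mathcal P_1$,
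$$\mathbb E_{\pi^\otimes}[Y_{it}]\le2e^{-i/200}+2e^{-ci}\le1/4.$$

Fix a prior. By Lemma 1(i), $Y_j+4H_j$ is an $M$-submartingale. Since $H_{j+1}$ is a function of $X^j$, the time
$$\xi=\min\{j:H_{j+1}\ge1/16\}\wedge it$$
is a stopping time, and $H_\xi<1/16$. Moreover, $\xi=it$ on the event $\{H_{it}<1/16\}$. Optional stopping gives
$$\tfrac34\le\mathbb E_M[Y_\xi]\le\tfrac14+2M(H_{it}\ge1/16).$$
So (1) holds at time $it$, and $T^{\rm esc}\le iT^{\rm bet}$. ∎

### B.2 Proof of Proposition 1

Let $z_t=\mathbb E_M[\theta\mid X^t]$. By Pinsker's inequality and the independence of the coordinates of $\theta$,
$$\mathbb E_M|z_t|^2\le2\sum_iI(\theta_i;X^t)\le2I(\theta;X^t)\le2\kappa t.\tag{6}$$
Let $\xi$ be the first $j$ with $|z_j|^2>\gamma D$. Since $|z_j|^2$ is a submartingale, Doob's inequality gives $M(\xi\le t)\le2\kappa t/(\gamma D)$.

Consider the process that draws $X_{j+1}$ from $\nu_j$ while $j<\xi$, and from a fixed null law afterwards. It belongs to the conditional null, and it has the same law as the data under $M$ up to time $\xi$. Hence $M(\sigma\le t\wedge\xi)\le\alpha$. Adding the two bounds proves the first claim. For the second, power $1/2$ requires $2\kappa t/(\gamma D)\ge1/4$. ∎

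### B.3 Proof of Theorem 2

Fix $\varepsilon\in(0,1)$ and put $a=\varepsilon^3/16$. Let $\Gamma\subseteq\mathcal X^n$ be a Borel set with $\pi^{\otimes n}(\Gamma)\le\alpha$ for all $\pi\in\mathcal P_0$. The next lemma shows that a law favouring $\Gamma$ either is dependent or has its marginal far from the null.

**Lemma 3.** *Let $\mu$ be a law on $\mathcal X^n$ with all marginals equal to $\nu$ and with $\mu(\Gamma)\ge\alpha+\varepsilon$. Then*
$$\mathrm{KL}(\mu\|\nu^{\otimes n})+2enL\,\Delta(\nu)\ge aL.$$

*Proof.* Fix $\pi\in\mathcal P_0$, and let $f,p$ be the densities of $\nu,\pi$. Put
$$p'=\max\{p,e^{-L}f\},\qquad G=\int\big(f\log(f/p')-f+p'\big).$$

We first show that
$$G\le2eL\,(1-A(\nu,\pi)).\tag{7}$$
Write $1-A(\nu,\pi)=\int\big((1-s)f+sp-f^{1-s}p^s\big)$ and compare the integrands. Where $f=0$ they are $p$ and $sp$. Where $f>0$, with $y=\log(f/p)$, they are $f\psi(y\wedge L)$ and $f\varphi(y)$, where
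$$\psi(y)=y-1+e^{-y},\qquad\varphi(y)=1-s+se^{-y}-e^{-sy}.$$
Both functions vanish at zero. Their derivatives $\psi'(y)=1-e^{-y}$ and $\varphi'(y)=s(e^{-sy}-e^{-y})$ have the sign of $y$. Convexity of the exponential gives
$$e^{-y}-e^{-sy}\ge(1-s)(e^{-y}-1)\quad(y\le0),$$
$$e^{-sy}-e^{-y}\ge e^{-1}(1-s)(1-e^{-y})\quad(0\le y\le L).$$
Thus $|\psi'|\le2eL|\varphi'|$ on $(-\infty,L]$. Since $\varphi$ keeps increasing beyond $L$, this proves (7).

It remains to show that $\mathrm{KL}(\mu\|\nu^{\otimes n})+nG\ge aL$. Let $B=\{f>e^Lp\}$. If $\nu(B)\ge\varepsilon/(2n)$, then
$$nG\ge\varepsilon\psi(L)/2\ge\varepsilon L/4\ge aL.$$

Otherwise, the set $\Gamma'=\Gamma\cap(B^c)^n$ has $\mu(\Gamma')\ge\alpha+\varepsilon/2$. Let $Z=\int p'\ge1$, and let $\pi'$ have density $p'/Z$. As $p'=p$ off $B$, we have $\pi'^{\otimes n}(\Gamma')\le\alpha$. Also $\mathrm{KL}(\nu\|\pi')\le G$, because $\log Z\le Z-1$. Data processing now gives
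$$\mathrm{kl}(\alpha+\varepsilon/2\,\|\,\alpha)\le\mathrm{KL}(\mu\|\pi'^{\otimes n})\le\mathrm{KL}(\mu\|\nu^{\otimes n})+nG.$$
The left side is at least $\varepsilon^2/2$, which is at least $aL$ if $L\le8/\varepsilon$. It is also at least $\frac\varepsilon2\log(1/\alpha)-\log2\ge\varepsilon L/2-2$, which is at least $\varepsilon L/4$ if $L>8/\varepsilon$. Combining with (7) and taking the infimum over $\pi$ completes the proof. ∎

Given a prior, let $\mu_t$ be the law of $(X_{t+1},\dots,X_{t+n})$ given $X^t$. Put
$$K_t=\mathrm{KL}(\mu_t\|\nu_t^{\otimes n}),\qquad I_t=I(\theta;X_{t+1}\mid X^t)=\mathbb E_M\,\mathrm{KL}(\pi_\theta\|\nu_t).$$
Each $I_t$ is finite because the prior has finite support.

**Lemma 4.** *The sequence $I_t$ is non-increasing, and*
$$\mathbb E_M[K_t]=\sum_{j=0}^{n-1}(I_t-I_{t+j}),\qquad\sum_{t\ge m}\mathbb E_M[K_t]\le\frac{n^2\rho_m}{2}.\tag{8}$$

*Proof.* Evaluated at the next $n$ observations, $\log(d\pi_\theta^{\otimes n}/d\nu_t^{\otimes n})$ has expectation $nI_t$. By the chain rule, $\log(d\pi_\theta^{\otimes n}/d\mu_t)$ has expectation $\sum_{j<n}I_{t+j}$. Subtracting gives the identity, and its case $n=2$ gives monotonicity.

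Telescoping yields $\sum_{t\ge m}(I_t-I_{t+j})\le jI_m$. Finally, $I_m\le\rho_m$, since every estimator satisfies
$$\mathbb E_M\mathrm{KL}(\pi_\theta\|\widehat\pi)=I_m+\mathbb E_M\mathrm{KL}(\nu_m\|\widehat\pi).$$
Summing over $j<n$ proves the inequality. ∎

**Lemma 5.** *Let $\mathcal Q=\{\pi\in\mathcal P_1:\pi^{\otimes n}(\Gamma)\ge\alpha+\varepsilon\}$, and suppose that $N=N_\alpha(n)$ is finite. Then (1) holds at time $2\lceil4/a\rceil N$ for all priors on $\mathcal Q$.*

*Proof.* Let $m=\lceil4/a\rceil N$. Call a time $t$ *bad* if $K_t>aL/2$. By (8), the expected number of bad times in $[m,2m)$ is at most
$$\frac{n^2\rho_m}{aL}\le\frac Na\le\frac m4.$$
So, with probability at least $1/2$, at least $m/2$ of these times are not bad.

The posterior is supported on $\mathcal Q$, hence $\mu_t(\Gamma)\ge\alpha+\varepsilon$ at every time. At a time that is not bad, Lemma 3 therefore gives $\Delta(\nu_t)\ge a/(4en)$. With probability at least $1/2$ we obtain
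$$H_{2m}\ge\frac{ma}{8en}\ge\frac1{2e}>\frac1{16}.\qquad∎$$

*Proof of Theorem 2.* For (c), let $n=T^{\rm iid}$, let $\tau$ attain it, and take $\Gamma=\{\tau\le n\}$ and $\varepsilon=1/4$. Then $\mathcal Q=\mathcal P_1$, and the claim follows from Lemma 5 and Theorem 1.

For the other parts, we let a level-$\alpha$ test $\tau$ choose the time scale. Given a margin $\eta$, define the following *response to $\tau$*. Bet $1$ until $\tau$ stops. If it stops at $n$, apply Lemmas 5 and 2 with $\Gamma=\{\tau\le n\}$ and margin $\eta$, and play the resulting strategy on the subsequent data. If $N_\alpha(n)=\infty$, keep betting $1$.

For $\pi\in\mathcal P_1$, let $F(n)=\pi^\otimes(\tau\le n)$. The response is designed for $\pi$ exactly when $F(n)\ge\alpha+\eta$. Since $F$ is the distribution function of $\tau$,
$$\pi^\otimes\big(\tau<\infty,\ F(\tau)<\alpha+\eta\big)\le\alpha+\eta.\tag{9}$$
Conditionally on $\tau=n$, the subsequent data are still i.i.d. with law $\pi$.

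(b) We may assume that $\mathbb E_{\pi^\otimes}[N_\alpha(\tau)]<\infty$. Repeat the response with $\eta=1/8$, restarting $\tau$ on fresh data each time. The phases are i.i.d., with expected length at most $C\,\mathbb E_{\pi^\otimes}[N_\alpha(\tau)]$. By (9) and Lemma 2, the multiplier $V\ge1/2$ of one phase satisfies
$$\mathbb E_{\pi^\otimes}[V^{-\delta/2}]\le\tfrac38\sqrt2+e^{-1}<0.9.$$
The probability of no rejection within $i$ phases is therefore at most $\alpha^{-\delta/2}0.9^i\le e\cdot0.9^i$. The expected number of phases is bounded by a universal constant, and Wald's identity gives (b).

(a) Put $\eta=\varepsilon/3$. For $j\ge0$ define
$$\ell_j=\eta(1+\eta)^j,\qquad\alpha_j=e^{-\ell_j},\qquad w_j=\frac1{(j+1)(j+2)}.$$
As $\ell_j$ grows geometrically, there is $x=x(\varepsilon)$ such that $e^{xL_{\alpha_j}}\ge1/(w_j\alpha_{j+1})$ for all $j$. Let $W^j$ be the response to $\tau_{\alpha_j}$ at level $\alpha_j$ and margin $\eta$, with the strategy of Lemma 2 repeated $\lceil x+\log(1/\eta)\rceil$ times. Our strategy has wealth $W=\sum_jw_jW^j$.

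By (5) and (9), the following holds outside an event of probability at most $\alpha_j+2\eta$. Either $N_{\alpha_j}(\tau_{\alpha_j})=\infty$, or $W$ reaches $1/\alpha_{j+1}$ by time $C_\varepsilon N_{\alpha_j}(\tau_{\alpha_j})$.

Now let $\alpha\in(\alpha_{j+1},\alpha_j]$. Then $\tau_{\alpha_j}\le\tau_\alpha$ and $L_\alpha\le2L_{\alpha_j}$. Since $\rho_m$ is non-increasing, this gives $N_{\alpha_j}(\tau_{\alpha_j})\le2N_\alpha(\tau_\alpha)$. Moreover, $\alpha_j-\alpha\le\eta\ell_je^{-\ell_j}\le\eta$. The claim follows for such $\alpha$. For $\alpha>\alpha_0$ it is trivial, because $\alpha_0\ge1-\eta$. ∎

### B.4 Proof of Theorem 3

**Upper bound.** Put $y=\sqrt{kL}/n$ and $m=\lceil n+2(n^2/L)\log(1+y)\rceil$. Using $\log(1+y)\ge y/(1+y)$, we get
$$\frac km\le\frac{y^2}{2\log(1+y)}\le2y+y^2.$$
By (4), $\rho_m\le2\log(1+y)$. Thus $N_\alpha(n)\le m$, and Theorem 2(c) applies.

**A linear lower bound.** Test the point mass at $0$ against the Bernoulli law with mean $1/n$. Rejecting at the first $1$ shows that $T^{\rm iid}\le n$. Any level-$\alpha$ test has power at most $\alpha+t/n$ by time $t$, so it needs $t\ge n/4$. It remains to obtain the second term of the bound.

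**The construction.** Let $J=\lceil6L\rceil\le7L$. Take integers $q,\Lambda\ge1$ and a number $r\in(0,1]$, to be chosen below. Form a graph with $J$ disjoint *groups*, each consisting of $q$ disjoint copies of the complete bipartite graph $K_{\Lambda,\Lambda}$. The graph is $\Lambda$-regular and has $D=Jq\Lambda^2$ edges. Two independent uniform vertices of one group are adjacent with probability $p=1/(2q)$.

A letter is a vertex together with one sign for each edge at that vertex. There are $2Jq\Lambda2^\Lambda\le Jq4^\Lambda$ letters. Any further letters of the alphabet get probability zero.

For a law with uniform vertex marginal, let $b_{x,e}$ be the mean of the sign on edge $e$ given the vertex $x$. Let $B_g$ be the average of $b_{x,e}^2$ over the vertex–edge incidences in group $g$. The null is
$$\mathcal P_0=\Big\{\pi:\ \text{the vertex is uniform and }\frac1J\sum_gB_g\le\frac{r^2}{20}\Big\}.$$
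It is convex, since $b_{x,e}$ is affine in $\pi$. The alternatives are the laws $\pi_\theta$, $\theta\in\{-1,1\}^D$, under which the vertex is uniform and the signs are conditionally independent with means $r\theta_e$.

**Betting is slow.** The divergence of $\pi_\theta$ from the uniform law on letters is at most $\Lambda r^2$. A mixture with barycentre $z$ has $b_{x,e}=rz_e$, so it lies in the null when $|z|^2\le D/20$. By Proposition 1, every test valid under the conditional null needs time at least
$$\frac{D}{160\Lambda r^2}=\frac{Jq\Lambda}{160r^2}.\tag{10}$$

**Testing is fast.** For two letters at adjacent vertices, let $h$ be the product of their signs on the common edge. Let $h=0$ for all other pairs. Consider i.i.d. letters conditioned to lie in group $g$, which has $v=2q\Lambda$ vertices. Then
$$\mathbb E[h]=\frac1{v^2}\sum_{(x,x')\text{ adjacent}}b_{x,xx'}\,b_{x',xx'}\le pB_g,$$
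and $\mathbb E[h]=pr^2$ under each alternative.

Clearly $\zeta_2\le p$. If the first letter is at $x$, Cauchy–Schwarz bounds the square of the conditional mean of $h$ by $(\Lambda/v^2)\sum_{x'\sim x}b_{x',xx'}^2$. Averaging over $x$ gives $\zeta_1\le p^2B_g$.

Put $n_0=\lceil1000\sqrt q/r^2\rceil$ and draw $2Jn_0$ observations. A group *votes* if it receives at least $n_0$ observations and the U-statistic of $h$ on the first $n_0$ of them is at least $\frac34pr^2$. Reject if at least $J/2$ groups vote.

Condition on the sequence of group labels, which makes the votes independent. Suppose that $B_g\le r^2$ and that group $g$ has enough observations. By (3) and Chebyshev's inequality, its statistic deviates from its mean by $pr^2/4$ or more with probability at most
$$\frac{64}{n_0r^2}+\frac{128q}{n_0^2r^4}<\frac1{10}.$$

Under the null, at most $J/10$ groups have $B_g>r^2/2$, and every other group votes with conditional probability at most $1/10$. Hoeffding's inequality bounds the rejection probability by $e^{-2J(0.3)^2}\le\alpha$.

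Under an alternative, a given group receives fewer than $n_0$ observations with probability at most $2/n_0\le1/10$. It thus fails to vote with probability at most $1/5$. Markov's inequality gives power at least $3/5$. Hence
$$T^{\rm iid}\le2Jn_0\le4000J\sqrt q/r^2.\tag{11}$$

**Choice of parameters.** Put $\omega=n/(4000J)$, which is at least $1$ when $n\ge28000L$. For an integer $q\in[1,\omega^2]$, take $r^2=\sqrt q/\omega$. Then (11) gives $T^{\rm iid}\le n$, and the bound (10) equals $c\,n\sqrt q\,\Lambda$. The only remaining constraint is $Jq4^\Lambda\le k$.

If $k<4J$, the second term in the theorem is at most $n\sqrt{k/L}\le6n$, so the linear lower bound suffices. Otherwise, put $y'=\sqrt{k/J}/\omega$ and distinguish two cases.

- If $y'<2$, take $\Lambda=1$ and $q=\lfloor k/(4J)\rfloor$. Then $\sqrt q\,\Lambda\ge\omega y'/\sqrt8$.
- If $y'\ge2$, take $\Lambda=\lfloor\log_2y'\rfloor$ and $q=\lfloor\omega^2\rfloor$.

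In both cases all constraints hold, and $\sqrt q\,\Lambda\ge c\,\omega\log(1+y')$. Finally, $\omega\ge cn/L$ and $y'\ge\sqrt{kL}/n$. This gives the second term and completes the proof. ∎

### B.5 Proof of Corollary 2

Fix $n=\lceil CL\rceil$. Theorem 3 gives problems on disjoint finite alphabets $\mathcal X_j$ with $T^{\rm iid}\le n$ and $T^{\rm bet}\ge j$. On $\bigcup_j\mathcal X_j$, take the convex hull of their nulls and the union of their alternatives.

Reject when the first $n$ observations lie in a single $\mathcal X_j$ and the $j$th test rejects. Under a null mixture with weights $w_j$, this has probability at most $\sum_jw_j^n\alpha\le\alpha$. The power is unchanged. On the other hand, a betting strategy for the combined null restricts to one for each problem. Hence $T^{\rm bet}\ge j$ for every $j$. ∎

## Appendix C: Details for the examples

### C.1 Proof of Proposition 2

**The test.** This step is valid for every $k$ and every $r\le1$. We use the collision kernel $h(x,x')=k\mathbf 1_{\{x=x'\}}-1$ (Goldreich and Ron, 2000), whose mean is $v=\chi^2(\pi\|u)$.

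Write $g=k\pi-1$. Then $u[g^2]=v$ and $\max|g|\le\sqrt{kv}$, so
$$\zeta_1\le u[(1+g)g^2]\le v(1+\sqrt{kv}),\qquad\zeta_2\le k(1+v).$$
Put $\bar v=\max\{v,r^2\}$ and $x=\sqrt k/(nr^2)\le\alpha/64$. By (3), the U-statistic has variance at most $8(x+x^2)\bar v^2$.

Reject when the statistic is at least $2r^2$. An error of either kind requires a deviation of at least $\bar v/2$ from the mean. Both error probabilities are therefore at most $32(x+x^2)\le\alpha$. By Theorem 2(c) and (4), $T^{\rm bet}\lesssim n\sqrt k\lesssim k/r^2$.

**The lower bound.** We use the prior of Paninski (2008). Put $D=k/2$ and
$$\pi_\theta(2i-1)=\frac{1+2r\theta_i}{k},\qquad\pi_\theta(2i)=\frac{1-2r\theta_i}{k}.$$
A mixture with barycentre $z$ has $\chi^2$-divergence $4r^2|z|^2/D$ from $u$. Proposition 1 applies with $\gamma=1/4$ and $\kappa=4r^2$, giving $T^{\rm bet}\gtrsim k/r^2$. Its proof also shows that the predictive leaves the null by time $t$ with probability at most $64r^2t/k$.

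For blocks, we may assume that $b$ divides $t$. Let $M'$ be the law on $\mathcal X^t$ that, at each block start $j$, draws the next $b$ observations i.i.d. from $\nu_j$. Apply the chain rule and the identity in (8) with block length $b$. Since $I_j$ is non-increasing, the laws of $X^t$ satisfy
$$\mathrm{KL}(M\|M')\le(b-1)(I_0-I_t)=(b-1)\,\mathbb E_M\mathrm{KL}(\nu_t\|u).$$
By (6), and since $\mathrm{KL}\le\chi^2$,
$$\mathbb E_M\mathrm{KL}(\nu_t\|u)\le\frac{4r^2}{D}\,\mathbb E_M|z_t|^2\le\frac{64r^4t}{k}.$$

Consider the event that the strategy rejects by time $t$ and $\nu_j\in\mathcal P_0$ at every block start $j<t$. Under $M'$, the wealth stopped at the first block start with $\nu_j\notin\mathcal P_0$ is a supermartingale along the blocks. The event thus has $M'$-probability at most $\alpha$. Pinsker's inequality and the bound on leaving the null give (2). ∎

### C.2 Proof of Proposition 3

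The null is convex and dominated, and the alternative is totally bounded by the Arzelà–Ascoli theorem. Let $\bar f$ be the average of $f$ over each of $k$ equal cells. Then $\|f-\bar f\|_\infty\le k^{-\beta}$, and $\|\bar f-1\|_2^2$ is the $\chi^2$-divergence of the cell probabilities from the uniform law.

Take $k=\lceil r^{-1/\beta}\rceil$. This divergence is then at most $r^2$ under the null and at least $4r^2$ under the alternative. The test of Appendix C.1 gives
$$T^{\rm iid}\lesssim\sqrt k/r^2\lesssim r^{-2-1/(2\beta)}.$$

For any $k$, the histogram built from Laplace's estimator has risk at most
$$\mathrm{KL}(f\|\bar f)+k/m\le2k^{-2\beta}+k/m,$$
where we used $\bar f\ge1/2$. Optimising over $k$ gives $\rho_m\lesssim m^{-2\beta/(2\beta+1)}$, and hence $N_\alpha(n)\lesssim n^{(4\beta+2)/(4\beta+1)}$. Theorem 2(c) yields $T^{\rm bet}\lesssim r^{-2-1/\beta}$.

For the lower bound, take $D=\lfloor(9r)^{-1/\beta}/\pi\rfloor$, where $\pi$ now denotes the numerical constant. For $z\in[-1,1]^D$, define
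$$f_z(x)=1+3\sqrt2\,r\,z_i\sin(2\pi Dx),\qquad x\in[(i-1)/D,\,i/D].$$
For small $r$ this is a density bounded below by $1/2$, and
$$|f_z(x)-f_z(y)|\le6\sqrt2\,r\min\{1,\pi D|x-y|\}\le|x-y|^\beta.$$
The map $z\mapsto f_z$ is affine, and $\|f_z-1\|_2^2=9r^2|z|^2/D$. The densities $f_\theta$, $\theta\in\{-1,1\}^D$, therefore lie in $\mathcal P_1$ and satisfy Proposition 1 with $\gamma=1/9$ and $\kappa=9r^2$. We conclude that $T^{\rm bet}\ge D/(648r^2)\gtrsim r^{-2-1/\beta}$. ∎
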